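\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel values and elliptic periods]{Solution algebras of Bessel type and elliptic periods: a separation theorem for their values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessel's equation and Legendre's equation have the same differential Galois group $SL_2$, and their holomorphic solutions define the same quasi-homogeneous variety, the affine plane. We prove that their values can never be identified linearly. More generally, let $f_1,f_2$ be $E$-functions solving a system of order two with algebraic wronskian, and let $\alpha\neq0$ be an algebraic ordinary point. Then the numbers $\omega/\pi$ and $\eta/\pi$ attached to a cycle on an elliptic curve over $\Qb$ are never both $\Qb$-linear combinations of $f_1(\alpha)$ and $f_2(\alpha)$. In particular, the de Rham--Betti realization distinguishes Bessel motives from elliptic curves. The proof uses Pad\'e approximation on the group, in two variables with very different degrees, and an almost maximally destabilizing subspace of small height.
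\end{abstract}
\maketitle

\section*{Introduction}

To a vector $f$ of $E$-functions solving a linear differential system, Andr\'e \cite{A3} attaches a solution algebra and an affine quasi-homogeneous variety under the differential Galois group. Combined with the Siegel--Shidlovskii theorem, his theory shows that the value of $f$ at a non-zero algebraic ordinary point is a generic point of this variety. All algebraic relations \emph{among} values of $E$-functions are thereby understood (see also \cite{Be}, \cite{AF2}).

The next question is how these values are placed with respect to the other constants of analysis, periods above all. One expects that a number which is both a value of an $E$-function and a value of a $G$-function is algebraic (cf.\ \cite{FR1}), in agreement with the exponential period conjecture \cite{FJ}. As Fischler and Rivoal stress in \cite{FR2}, it is hard to prove that a given number is not a value of an $E$-function. Schanuel's conjecture, a proof of which has just been announced (cf.\ \cite[Remark 1]{Law}), does not involve a number such as $J_0(1)$. Neither does Grothendieck's period conjecture.

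\medskip
We consider here the first non-commutative case in which Galois theory sees no difference between the two sides. The pair $(J_0,J_1)$ of Bessel functions and the pair $(\mathbf K/\pi,\mathbf E/\pi)$ of normalized complete elliptic integrals both generate solution algebras whose variety is the plane, acted upon by $SL_2$. At algebraic points both give generic points of this plane, by theorems of Siegel \cite{Si} and Chudnovsky \cite{Ch} respectively. We show that \emph{these two generic points never differ by an element of $GL_2(\Qb)$}. There is no condition on the degrees or heights of the arguments, and they need not be close to the origin. We know of no earlier result of this kind.

This falls short of what is conjectured. The four numbers should be algebraically independent, and we prove only that they span a space of dimension at least three over $\Qb$. Whether $\pi$ is a value of an $E$-function remains open. The limit of the method is explained in \ref{final}.

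\medskip
Several ingredients are borrowed. Playing the integrality and slow growth of $q$-expansions against derivatives at an algebraic point comes from \cite{BDGP}, \cite{Ne} and \cite{A2}. Auxiliary functions with a matrix variable are used in Mahler's method, notably in \cite{AF1}. Our zero lemma is Shidlovskii's wronskian argument \cite{Sh}, applied with separated degrees as in Dyson's lemma \cite{Dy}. The use of a maximally destabilizing subspace follows Faltings and W\"ustholz \cite{FW}. The step which we believe to be new is Proposition \ref{small}. It replaces that subspace, whose height we cannot control, by one of small height and almost the same slope.

\section{Statement of the main results}

We fix an embedding $\Qb\subset\C$.

\subsection{Systems of Bessel type}
$E$-functions are taken in Siegel's original sense \cite{Sh}. They are series $\sum a_sz^s/s!$ with coefficients in a number field which satisfy a linear differential equation over $\Qb(z)$, and such that the conjugates of $a_s$ and the common denominator of $a_0,\dots,a_s$ are $O(s!^{\varepsilon})$ for every $\varepsilon>0$.

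\begin{defn}
A \emph{pair of Bessel type} is a column vector $f=(f_1,f_2)^t$ of $E$-functions which satisfies a system $f'=Af$, $A\in M_2(\Qb(z))$, whose wronskian is algebraic over $\C(z)$. For $\alpha\in\Qb^\times$ not a pole of $A$, we put
$$\Pi(f,\alpha)=\Qb f_1(\alpha)+\Qb f_2(\alpha)\subset\C .$$
\end{defn}

\begin{ex}
One may take $f=(y,y')^t$, where $y$ is ${}_0F_1(;b;-z^2/4)$ or $e^{-z/2}{}_1F_1(a;b;z)$, with $a\in\Q$ and $b\in\Q\setminus\Z_{\leq0}$. Every $\alpha\in\Qb^\times$ is then allowed.
\end{ex}

\subsection{Elliptic planes (reminder)}
Let $X$ be an elliptic curve over $\Qb$ and let $\gamma\in H_1(X(\C),\Q)$ be non-zero. We put
$$\Pi(X,\gamma)=\Big\{\frac1{2\pi i}\int_\gamma\xi\ :\ \xi\in H^1_{\rm dR}(X/\Qb)\Big\}=\Qb\,\frac\omega\pi+\Qb\,\frac\eta\pi ,$$
where $\omega$ and $\eta$ are the period and the quasi-period along $\gamma$. By Schneider's theorem \cite{Sc}, this space has dimension two.

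\subsection{The two planes are distinct}

\begin{thm}\label{main}
Let $f$ be a pair of Bessel type, and let $\alpha\in\Qb^\times$ not be a pole of its system. Then $\Pi(X,\gamma)\not\subset\Pi(f,\alpha)$ for every elliptic curve $X$ over $\Qb$ and every $\gamma\neq0$.
\end{thm}

For $|x|<1$, write
$$\mathbf K(x)=\int_0^{\pi/2}\frac{dt}{\sqrt{1-x\sin^2t}},\qquad \mathbf E(x)=\int_0^{\pi/2}\sqrt{1-x\sin^2t}\;dt .$$

\begin{cor}\label{bessel}
Let $\alpha$ and $x$ be non-zero algebraic numbers, with $|x|<1$. Then at least three of the four numbers
$$\pi J_0(\alpha),\quad \pi J_1(\alpha),\quad \mathbf K(x),\quad \mathbf E(x)$$
are linearly independent over $\Qb$.
\end{cor}

For $x=\frac12$, this says that $\Gamma(\frac14)^2\pi^{-3/2}$ and $\Gamma(\frac14)^{-2}\pi^{1/2}$ are not both $\Qb$-linear combinations of $J_0(\alpha)$ and $J_1(\alpha)$.

\subsection{Relevance to the period conjectures}
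The de Rham--Betti realization of a classical or exponential motive over $\Qb$ consists of its de Rham cohomology over $\Qb$, its (rapid decay) homology over $\Q$, and the integration pairing. A weak form of the period conjecture predicts that motives with isomorphic realizations are isomorphic, cf.\ \cite{FJ}. Let $B_\alpha$ be the exponential motive $H^1(\mathbb G_m)$ with integrand $\exp(\frac\alpha2(t-t^{-1}))$. It has rank two.

\begin{cor}\label{drb}
For $\alpha\in\Qb^\times$, the de Rham--Betti realization of $B_\alpha$ is not isomorphic to that of $H^1(X)$ for any elliptic curve $X$ over $\Qb$.
\end{cor}

\section{The Legendre system. A reminder}

\subsection{}\label{leg}
For the classical formulas below, see \cite[Ch.~1, 2]{BB}. For $|q|<1$, let
$$\theta_2^4=16q\Big(\sum_{j\geq0}q^{j(j+1)}\Big)^4,\qquad\theta_3=\sum_{j\in\Z}q^{j^2},\qquad x=\lambda(q)=\theta_2^4/\theta_3^4=16q+\cdots .$$
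The function $\theta_3$ has no zero. On $0<|q|<1$, the map $\lambda$ is locally invertible, with image $\C\setminus\{0,1\}$. Put
$$\partial=x(1-x)\frac d{dx}=\theta_3^{-4}\,q\frac d{dq},\qquad \dot\theta_3=q\frac{d\theta_3}{dq},$$
$$v_1=\theta_3^2,\qquad v_2=\partial v_1=2\dot\theta_3/\theta_3^3 .$$
Near $q=0$ one has $v_1=2\mathbf K/\pi$ and $v_2=(\mathbf E-(1-x)\mathbf K)/\pi$. The vector $v=(v_1,v_2)^t$ satisfies
\begin{equation}\label{legendre}
\partial v=Bv,\qquad B=\begin{pmatrix}0&1\\ x(1-x)/4&0\end{pmatrix}.
\end{equation}
We shall use the matrices
$$N(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad P=\begin{pmatrix}v_1&0\\ v_2&1/v_1\end{pmatrix},\qquad\Psi=P\,N(\log q).$$
Since $\partial\log q=v_1^{-2}$, the matrix $\Psi$ is a fundamental matrix of \eqref{legendre}. Its determinant is $1$ and its first column is $v$.

The system \eqref{legendre} is the Gauss--Manin connection of the Legendre family, and its differential Galois group is $SL_2$. A pair $(X,\gamma)$ with $\gamma$ primitive is isomorphic to $(\C/(\Z+\tau\Z),1)$ for some $\tau$. Hence every elliptic plane has the form
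\begin{equation}\label{plane}
\Pi(X,\gamma)=\Qb\,v_1(q_0)+\Qb\,v_2(q_0),
\end{equation}
where $q_0=e^{i\pi\tau}$ and $x_0=\lambda(q_0)\in\Qb\setminus\{0,1\}$.

\subsection{}
Let $\rho_b:GL_2\to GL_{b+1}$ be the $b$-th symmetric power, written in the monomial basis. Each entry of $\rho_b$ is a homogeneous polynomial of degree $b$, whose coefficients are non-negative integers with sum at most $2^b$.

\begin{lemma}\label{qexp}
There is an absolute constant $c_0$ with the following property. Let $0\leq b\leq D$, $3\leq 3D\leq L\leq S$ and $0\leq l\leq L$ be integers. Then the entries of $\theta_3^{4L+3D}\lambda^l\rho_b(P^{-1})$ belong to $\Z[[q]]$, and their coefficients of order $<S$ have absolute value at most $(c_0S/L)^{3L}$.
\end{lemma}

\begin{proof}
This matrix equals
$$\theta_2^{4l}\,\theta_3^{4(L-l)+3(D-b)}\;\rho_b\begin{pmatrix}\theta_3&0\\-2\dot\theta_3&\theta_3^5\end{pmatrix},$$
which proves integrality. On the circle $|q|=e^{-t}$, $0<t\leq1$, one has $\theta_2^4=O(t^{-2})$, $\theta_3=O(t^{-1/2})$ and $\dot\theta_3=O(t^{-3/2})$. So the entries are bounded there by $(c/t)^{2L+3D}$, with $c$ absolute. Apply Cauchy's inequality with $t=L/S$.
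\end{proof}

The \emph{house} of an algebraic number is the largest absolute value of its conjugates. Fix $q_0$ and $x_0$ as in \eqref{plane}, and put $\Xi(x)=\Psi(x_0)\Psi(x)^{-1}$ for $x$ near $x_0$.

\begin{lemma}\label{gfun}
There is a constant $c$, depending only on $x_0$, such that the following holds for $D,T\geq1$. The Taylor coefficients at $x_0$ of order $<T$ of the entries of $\rho_0(\Xi),\dots,\rho_D(\Xi)$ lie in $\Q(x_0)$, have house at most $(2T)^Dc^T$, and have a common denominator at most $c^{T(1+\log D)}$.
\end{lemma}

\begin{proof}
The solutions of a Gauss--Manin connection with algebraic initial values at an algebraic ordinary point are $G$-functions \cite[Ch.~V]{A1}. So the coefficients of $\Xi$ of order $\leq t$ have house at most $c^t$ and a common denominator $d_t\leq c^t$. The bound for the house follows. If $t_1\geq\dots\geq t_b\geq0$ have sum $<T$, then $t_i\leq T/i$. Hence $\prod_{i=1}^Dd_{\lfloor T/i\rfloor}$ is a common denominator.
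\end{proof}

\section{Polynomials on the group and graded subspaces}

\subsection{}\label{setup}
From now until the end of \ref{proofmain}, we assume that Theorem \ref{main} fails. Since $\Pi(X,\gamma)$ has dimension two, we then have $f_1(\alpha)\neq0$ and
\begin{equation}\label{relation}
f(\alpha)=g_0\,v(q_0)\qquad\text{for some } g_0\in GL_2(\Qb).
\end{equation}
Let $K$ be a number field over which $A,f,\alpha,x_0,g_0$ are defined, and let $d$ be its degree.

Let $\Phi$ be the solution of $\Phi'=A\Phi$ with $\Phi(\alpha)=I$. Near $(\alpha,x_0)$, put
$$g(z,x)=\Phi(z)\,g_0\,\Xi(x),\qquad w(z)=\det g(z,x)=\det g_0\cdot\det\Phi(z).$$
The function $w$ is algebraic and $w'/w$ is rational, so $w^h\in K(z)$ for some $h\geq1$. Let $p\in K[z]$ be the reduced denominator of $w^h$. Then $p(\alpha)\neq0$. Put
$$F=\begin{pmatrix}f_1&0\\ f_2&w/f_1\end{pmatrix}.$$
By \eqref{relation}, $g(z,x)$ maps the first column $v$ of $P$ to the first column $f$ of $F$. Thus $F^{-1}gP$ fixes the first basis vector and has determinant $1$. In other words
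\begin{equation}\label{coset}
g(z,x)=F(z)\,N(u(z,x))\,P(q(x))^{-1}
\end{equation}
for some function $u(z,x)$ holomorphic near $(\alpha,x_0)$. Here $q(x)$ is the branch of $\lambda^{-1}$ with $q(x_0)=q_0$.

Formula \eqref{coset} confines $g$ to a coset of the isotropy group of the dense orbit in the plane. We know nothing about the arithmetic of $u(z,x)$, so we shall treat $u$ as an indeterminate.

\subsection{}\label{param}
The construction depends on three integers, to be chosen in this order:
$$\kappa\geq3,\qquad D\ \text{ with }D^2\geq9h\kappa,\qquad n\to\infty .$$
We put
$$R=\sum_{b=0}^D(b+1)^2,\qquad\delta=D^{-3/2},\qquad\sigma=\kappa n .$$
Thus $\frac13(D+1)^3\leq R\leq(D+1)^3$ and $\delta<\frac1{12}$.

The letters $c,c_1,c_2,\dots$ denote positive constants which depend only on the data of \ref{setup}, and \emph{not on $\kappa$, $D$ or $n$}. The symbols $O$ and $o$ in estimates refer to $n\to\infty$ with $\kappa$ and $D$ fixed. We always assume $n$ large in terms of $\kappa$ and $D$. A quantity is \emph{negligible} if it is at most $\exp(o(n\log n))$.

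Let $V_b=K^{b+1}$ be the space of column vectors on which $\rho_b$ acts. Let $A_b(\ell)$ be the space of row vectors of length $b+1$ whose entries are polynomials in $K[z]$ of degree $<\ell$. Put
$$\sA(\ell)=\bigoplus_{b=0}^DA_b(\ell)\otimes V_b,\qquad\dim\sA(\ell)=\ell R .$$
We write $\rho$ for the action of $GL_2$ on $\sA(\ell)$ through the factors $V_b$.

\begin{defn}
A subspace of $\sA(\ell)$ is \emph{graded} if it has the form $W=\bigoplus_bW_b\otimes V_b$, with $K$-subspaces $W_b\subset A_b(\ell)$.
\end{defn}

\begin{lemma}\label{rank}
Let $\psi$ be a linear map on $\sA(\ell)$ such that $\psi(a\otimes V_b)\neq0$ for all $b$ and all non-zero $a\in A_b(\ell)$. Then $\dim\psi(W)\geq(\dim W)/R$ for every graded $W$. The same holds after extending scalars to $\C$.
\end{lemma}

\begin{proof}
The space $W_b$ embeds in ${\rm Hom}(V_b,\psi(W))$. Hence $\dim(W_b\otimes V_b)\leq(b+1)^2\dim\psi(W)$. Now sum over $b$.
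\end{proof}

\subsection{}
For $b\leq D$, the entries of $f_1^D\rho_b(F)$ are polynomials in $f_1,f_2,w$, of degree at most $D$ in $w$. We may therefore write
\begin{equation}\label{M}
(pf_1)^D\rho_b(F)=\sum_{i=0}^{h-1}w^iM_{b,i}(z),
\end{equation}
where the entries of the matrices $M_{b,i}$ lie in $K[z,f_1,f_2]$. These entries are $E$-functions and do not depend on $n$. Define a $K$-linear map
$$\varphi:\sA(\ell)\to\big(K[z,u]/(z^\sigma)\big)^h,\qquad a\otimes y\mapsto\big(a\,M_{b,i}\,\rho_b(N(u))\,y\big)_{0\leq i<h}.$$
It is compatible with the inclusions $\sA(\ell)\subset\sA(\ell+1)$ and with multiplication by $z$. Moreover
\begin{equation}\label{equiv}
\varphi\big(\rho(N(u'))\,\xi\big)(z,u)=\varphi(\xi)(z,u+u').
\end{equation}

\begin{defn}
The \emph{slope} of a non-zero graded subspace $W$ is $\mu(W)=\dim\varphi(W)/\dim W$. We write $\mu_\ell$ for the least slope of a non-zero graded subspace of $\sA(\ell)$.
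\end{defn}

\begin{lemma}\label{slope}
For $n\leq\ell\leq2n$, one has $\ \dfrac1R\leq\mu_\ell\leq\dfrac{3h\kappa}{D^2}\leq\dfrac13$.
\end{lemma}

\begin{proof}
The values of $\varphi$ have degree at most $D$ in $u$. So $\mu(\sA(\ell))\leq h(D+1)\sigma/(\ell R)$, which gives the upper bound.

By \eqref{M}, the block matrix $(M_{b,0}|\cdots|M_{b,h-1})$ has a non-zero minor of size $b+1$. If $\varphi(a\otimes V_b)=0$, then $z^\sigma$ divides $aM_{b,i}$ for all $i$. By Cramer's rule, $a$ vanishes at $0$ to order at least $\sigma-O(1)\geq2n$. Hence $a=0$, and Lemma \ref{rank} gives the lower bound.
\end{proof}

\section{A zero lemma}

\subsection{}
Let $Q\in\sA(\ell)[x]$. Its \emph{support} is the smallest graded subspace $W$ such that $Q\in W[x]$. Concretely, expand $Q$ in the standard bases of the $V_b$ and in powers of $x$. Then $W_b$ is spanned by those coefficients which lie in $A_b(\ell)$.

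To $Q$ we attach a function $G_Q$, holomorphic near $(\alpha,x_0)$. It depends linearly on $Q$, and
$$G_Q(z,x)=x^l\,a(z)\,\rho_b(g(z,x))\,y\qquad\text{for }Q=x^l\,a\otimes y,\ \ a\in A_b(\ell),\ y\in V_b .$$
Let $\Lambda_{s,t}(Q)\in K$ be the coefficient of $(z-\alpha)^s(x-x_0)^t$ in $G_Q$.

\begin{defn}
A polynomial $Q\in\sA(\ell)[x]$ is \emph{of type $(\ell,L,S)$} if its degree is at most $L$ and if $q^S$ divides the power series
$$\varphi\big(\rho(P(q)^{-1})\,Q(\lambda(q))\big).$$
\end{defn}

If $Q\in W[x]$ with $W$ graded, the coefficients of this series lie in $\varphi(W)$. So the polynomials of type $(\ell,L,S)$ in $W[x]$ form a $K$-vector space of dimension at least
\begin{equation}\label{count}
\big(L+1-\mu(W)S\big)\dim W .
\end{equation}
The next proposition shows that this count is nearly sharp.

\begin{prop}\label{zero}
Let $Q\neq0$ be of type $(\ell,L,S)$, with support $W$. Let $T\geq0$, and assume that $\Lambda_{s,t}(Q)=0$ for all $s<\ell$ and $t<T$. Then
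$$\mu(W)\,S+\frac TR\ \leq\ L+2\ell R .$$
\end{prop}

\begin{proof}
Put $m=\dim W\leq\ell R$. Give $W\otimes\C(x)$ the connection $\nabla=\partial-d\rho(B)$, where $d\rho$ is the action of the Lie algebra. The Galois group of \eqref{legendre} is $SL_2$, and the $V_b$ are pairwise non-isomorphic irreducible representations of it. Hence every differential submodule has the form $\bigoplus W'_b\otimes V_b\otimes\C(x)$, with constant subspaces $W_b'\subset W_b\otimes\C$. By definition of the support, $Q$ generates the whole module. Consequently
$$\Delta=\det(Q,\nabla Q,\dots,\nabla^{m-1}Q),$$
computed in a basis of $W$, is a non-zero polynomial in $x$. Since $\nabla$ raises degrees by at most $2$,
$$\deg\Delta\leq m(L+m).$$

Put $Y=\rho(\Psi^{-1})Q$. Then $\partial^kY=\rho(\Psi^{-1})\nabla^kQ$, and $\rho(\Psi^{-1})$ has determinant $1$ on $W$. So
$$\Delta=\det(Y,\partial Y,\dots,\partial^{m-1}Y).$$
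We bound the order of $\Delta$ from below at two points.

\smallskip
\emph{At $x=0$.} Let $\mathcal L=\C\{q\}[\log q]$. The coordinates of $Y$ lie in $\mathcal L$. We have $\Psi^{-1}=N(-\log q)P^{-1}$, so by \eqref{equiv} the coordinates of $\varphi(Y)$ lie in $q^S\mathcal L$. Both $\mathcal L$ and $q^S\mathcal L$ are stable under $\partial$. Choose coordinates on $W$ of which $m\mu(W)$ factor through $\varphi$. The corresponding rows of the determinant have their entries in $q^S\mathcal L$. Since $\log q$ is transcendental over $\C\{q\}$, and $q$ is a local parameter at $x=0$, we get
$$\ord_0\Delta\geq m\,\mu(W)\,S .$$

\emph{At $x=x_0$.} Consider the linear map
$$\psi:\sA(\ell)\otimes\C\to\C[z]/(z-\alpha)^\ell,\qquad a\otimes y\mapsto a(z)\,\rho_b\big(\Phi(z)g_0\Psi(x_0)\big)\,y .$$
The matrix in the middle is invertible at $z=\alpha$, and $\deg a<\ell$. So Lemma \ref{rank} applies, and $\psi$ has rank at least $m/R$ on $W\otimes\C$. Now $\psi(Y(x))$ is the class of $G_Q(z,x)$ modulo $(z-\alpha)^\ell$, which vanishes to order at least $T$ at $x_0$. In suitable coordinates, at least $m/R$ rows of the determinant therefore vanish to order at least $T-m$. Hence
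$$\ord_{x_0}\Delta\geq\frac mR\,(T-m).$$

Comparing with the degree gives $\mu(W)S+(T-m)/R\leq L+m$, and the proposition follows.
\end{proof}

\section{Auxiliary polynomials of small size}

\subsection{}
We use the basis of $A_b(\ell)$ formed by the standard row vectors multiplied by $z^j/j!$, $j<\ell$. Together with the standard bases of the $V_b$ and the powers of $x$, it gives a basis of $\sA(\ell)[x]$. An element is \emph{integral} if its coordinates lie in $\sO_K$. Its \emph{size} $\|\cdot\|$ is the largest house of a coordinate.

We use Siegel's lemma in the following form \cite[Ch.~I]{La}. A homogeneous linear system of rank $r$ in $\nu>r$ unknowns, with coefficients in $\sO_K$ of house at most $H\geq1$, has a non-zero solution in $\sO_K^\nu$ of house at most $c(c\nu H)^{r/(\nu-r)}$.

\begin{lemma}\label{siegel}
Let $\ell\leq2n$, and let $W\subset\sA(\ell)$ be a non-zero graded subspace such that each $W_b$ has a basis of integral vectors of negligible size. Let $3D\leq L\leq S\leq RL$, with $L=O(n\log n)$. Assume that the polynomials of type $(\ell,L,S)$ in $W[x]$ form a space of dimension at least $\varepsilon(L+1)\dim W$, where $\varepsilon>0$ is independent of $n$. Then this space contains an integral $Q\neq0$ with
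$$\log\|Q\|\leq3\varepsilon^{-1}L\log(c_0R)+o(n\log n).$$
\end{lemma}

\begin{proof}
Write $Q$ with unknown coefficients in terms of the elements $x^l\,a\otimes y$. Here $l\leq L$, the vector $a$ runs through the given basis of $W_b$, and $y$ runs through the standard basis of $V_b$. The equations say that the coefficient of $z^su^tq^j$ vanishes, for $s<\sigma$ and $j<S$, in each component of
$$\theta_3^{4L+3D}\,\varphi\big(\rho(P^{-1})Q(\lambda)\big).$$

If $\sum a_iz^i/i!$ is an entry of some $M_{b,i'}$, the coefficient of $z^s$ in its product with $z^k/k!$ is $\binom sk a_{s-k}/s!$. Multiply the equations of index $s$ by $s!$, and by a common denominator of all the numbers $a_i$, $i<\sigma$, which occur. This denominator and the houses of these numbers are negligible. By Lemma \ref{qexp}, the equations now have coefficients in $\sO_K$ of house at most $(c_0R)^{3L}\exp(o(n\log n))$. The number of unknowns is $O(n^2\log n)$, and the exponent in Siegel's lemma is at most $1/\varepsilon$.
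\end{proof}

\subsection{}
To use Proposition \ref{zero} with a small $T$, we need $L$ close to $\mu_\ell S$. By \eqref{count}, this can be arranged inside a subspace of least slope. But we have no control over the height of such a subspace. We get around this by first solving the same problem with $L$ of order $n$, where all sizes are negligible, and taking the support of the solution.

\begin{prop}\label{small}
There are an integer $\ell\in[n,2n]$ and a non-zero graded subspace $W\subset\sA(\ell)$ such that
\begin{enumerate}
\item $\mu(W)\leq(1+4\delta)\,\mu_\ell$,
\item each $W_b$ has a basis of integral vectors of negligible size.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $J$, depending only on $D$, with $(1+\delta)^J>R$. Put $k=\lfloor n/J\rfloor$. The numbers $\mu_n\geq\mu_{n+k}\geq\dots\geq\mu_{n+Jk}$ lie between $1/R$ and $1$. So there is an $\ell$ with $n+k\leq\ell\leq2n$ and
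$$\mu_{\ell-k}\leq(1+\delta)\mu_\ell .$$
Put
$$L_1=\lceil2\ell R/\delta\rceil,\qquad S_1=\lfloor L_1/\mu_{\ell-k}\rfloor,\qquad L_2=L_1+\lfloor\delta L_1\rfloor .$$
By Lemma \ref{slope}, these numbers are $O(n)$, and $L_2\leq S_1\leq RL_2$.

Apply \eqref{count} to a subspace of $\sA(\ell-k)$ of least slope. We obtain a polynomial $Q_*\neq0$ of type $(\ell-k,L_1,S_1)$. Its multiples
$$z^jx^lQ_*\qquad(0\leq j\leq k,\ \ 0\leq l\leq\delta L_1)$$
are linearly independent and of type $(\ell,L_2,S_1)$. Their number is at least $k\delta L_1$. This is at least $\varepsilon(L_2+1)\dim\sA(\ell)$ for some $\varepsilon>0$ depending only on $D$.

We can therefore apply Lemma \ref{siegel} to the whole space $\sA(\ell)$. Since $L_2=O(n)$, it gives an integral $Q_1\neq0$ of type $(\ell,L_2,S_1)$ and of negligible size. Let $W$ be the support of $Q_1$. Each $W_b$ is spanned by coefficients of $Q_1$, which proves (2).

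By Proposition \ref{zero} with $T=0$,
$$\mu(W)S_1\leq L_2+2\ell R\leq(1+2\delta)L_1 .$$
Moreover $L_1\leq\mu_{\ell-k}(S_1+1)$. Thus $\mu(W)\leq(1+2\delta)(1+\delta)(1+1/S_1)\,\mu_\ell$, which proves (1) for large $n$.
\end{proof}

\subsection{}\label{aux}
Fix $\ell$ and $W$ as in Proposition \ref{small}, and put
$$S=\lceil\sigma\log n\rceil,\qquad L=\lceil(1+6\delta)\mu_\ell S\rceil,\qquad T=\lceil8\delta RL\rceil .$$
By Lemma \ref{slope},
\begin{equation}\label{L}
S/R\leq L\leq6h\kappa D^{-2}S\leq S .
\end{equation}
In particular $n=o(L)$. We also put
$$\beta=\kappa\,D^{-1/2}\log D .$$
Since $\delta^{-1}=D^{3/2}$ and $\delta R\leq8D^{3/2}$, it follows from \eqref{L} that
\begin{equation}\label{beta}
\delta^{-1}L\log D+T\log D\leq c_1\beta S .
\end{equation}

\begin{prop}\label{Q}
There is an integral polynomial $Q$ of type $(\ell,L,S)$ such that
\begin{enumerate}
\item $\log\|Q\|\leq(c_2\beta+o(1))\,S$,
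\item $\Lambda_{s,t}(Q)\neq0$ for some $s<\ell$ and $t<T$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\mu(W)S\leq\frac{1+4\delta}{1+6\delta}L\leq(1-\delta)L$. By \eqref{count}, Lemma \ref{siegel} applies to $W$ with $\varepsilon=\delta$. In view of \eqref{beta}, it gives a polynomial $Q\neq0$ satisfying (1).

The support of $Q$ has slope at least $\mu_\ell$. If (2) were false, Proposition \ref{zero} would give
$$8\delta L\leq T/R\leq L-\mu_\ell S+2\ell R\leq6\delta L+1+4nR .$$
This is impossible, since $n=o(L)$.
\end{proof}

\section{Proof of the statements of \S1}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Let $Q$ and $\Lambda=\Lambda_{s,t}(Q)\in K^\times$ be given by Proposition \ref{Q}. We estimate $|\Lambda|$ in two ways.

\medskip
\emph{Lower bound.} The function $G_Q$ is a linear combination of the $O(n^2\log n)$ entries of the matrices
$$\frac{z^j}{j!}\,x^l\,\rho_b(\Phi(z))\,\rho_b(g_0)\,\rho_b(\Xi(x))\qquad(j<\ell,\ l\leq L,\ b\leq D),$$
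with coefficients in $\sO_K$ of house at most $\|Q\|$. Consider the Taylor coefficients of the factors, of order $<\ell$ in $z-\alpha$ and of order $<T$ in $x-x_0$.

Those of the $z^j/j!$ have house $e^{O(n)}$ and a common denominator $\ell!\,e^{O(n)}$. The same holds for those of the $\rho_b(\Phi)$, which solve differential systems over $K(z)$ with an ordinary point at $\alpha$. Those of the $x^l$ have house and common denominator at most $c^L$. Those of the $\rho_b(\Xi)$ are controlled by Lemma \ref{gfun}.

Now $2\log\ell!\leq4n\log n+O(n)\leq(4/\kappa+o(1))S$. By \eqref{beta} and Proposition \ref{Q}, the number $\Lambda$ has house at most $\exp((c\beta+o(1))S)$ and a denominator at most $\exp((4/\kappa+c\beta+o(1))S)$. The norm of a non-zero algebraic integer is at least $1$ in absolute value, so
\begin{equation}\label{lower}
\log|\Lambda|\geq-\Big(\frac{4d}\kappa+c_3\beta+o(1)\Big)S .
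\end{equation}

\emph{Upper bound.} Fix a closed bidisc $\mathbb B$ centred at $(\alpha,x_0)$ on which $g$, $w$, $u(z,x)$ and $q(x)$ are holomorphic and $pf_1$ has no zero. Choose $r<1$ such that $|q(x)|\leq r^2$ on $\mathbb B$, and put $c_4=\min(1,\log(1/r))$. These choices do not depend on $\kappa$, $D$ or $n$.

For $0\leq i<h$, define $H_i(z,q,u)$ by linearity in $Q$, starting from the formula
$$H_i=\theta_3^{4L+3D}\lambda^l\;a\,M_{b,i}\,\rho_b(N(u))\,\rho_b(P^{-1})\,y\qquad\text{for }Q=x^l\,a\otimes y .$$
It is entire in $z$, holomorphic for $|q|<1$ and polynomial in $u$. By \eqref{coset} and \eqref{M}, we have on $\mathbb B$
\begin{equation}\label{GH}
(pf_1)^D\,\theta_3^{4L+3D}\,G_Q=\sum_{i=0}^{h-1}w^i\,H_i\big(z,q(x),u(z,x)\big).
\end{equation}

Write $H_i=\sum_kH_{i,k}(q,u)z^k$, and let $\varepsilon\in(0,\frac12)$. Assume $|q|\leq r$ and $|u|\leq\max_{\mathbb B}|u(z,x)|$. The formula for Taylor coefficients used in Lemma \ref{siegel} gives, uniformly in $k$,
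$$|H_{i,k}(q,u)|\leq\|Q\|\,c^L\,e^{o(S)}\;2^k\,k!^{\,\varepsilon-1}.$$
If $k<\sigma$, then $q^S$ divides $H_{i,k}$, because $Q$ is of type $(\ell,L,S)$. For such $k$ and for $|q|\leq r^2$, Schwarz's lemma improves the bound by a factor $r^S$. Summing over $k$, we get on $\mathbb B$
$$|H_i|\leq\|Q\|\,c^L\,e^{o(S)}\big(r^S+\sigma!^{\,2\varepsilon-1}\big).$$
Here $\log\sigma!=(1+o(1))S$, and $\varepsilon$ is arbitrary. So \eqref{GH} gives
$$\max_{\mathbb B}|G_Q|\leq\|Q\|\,c^L\,e^{-(c_4+o(1))S}.$$
Cauchy's inequality on $\mathbb B$ costs a further factor $c^{\ell+T}$. Using \eqref{beta} and Proposition \ref{Q} once more, we obtain
\begin{equation}\label{upper}
\log|\Lambda|\leq\big(-c_4+c_5\beta+o(1)\big)S .
\end{equation}

\emph{Conclusion.} Letting $n\to\infty$ in \eqref{lower} and \eqref{upper}, we find
$$c_4\leq\frac{4d}\kappa+(c_3+c_5)\,\kappa\,D^{-1/2}\log D$$
for all $\kappa$ and $D$ allowed in \ref{param}. Choose $\kappa$ with $4d/\kappa<c_4/2$, and then let $D\to\infty$. This is a contradiction. Hence \eqref{relation} is impossible. \qed

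\subsection{Proof of Corollary \ref{bessel}}
The pair $f=(J_0,J_0')^t=(J_0,-J_1)^t$ is of Bessel type, with wronskian $1/z$. The space $\Pi(f,\alpha)$ has dimension two by Siegel's theorem \cite{Si}. By \ref{leg}, the numbers $\mathbf K(x)/\pi$ and $\mathbf E(x)/\pi$ span an elliptic plane. The two planes are distinct by Theorem \ref{main}, so their sum has dimension at least three. \qed

\subsection{Proof of Corollary \ref{drb}}
The classes of $dt/t$ and $dt/t^2$ form a basis of the de Rham cohomology of $B_\alpha$. Their periods along the unit circle are $2\pi iJ_0(\alpha)$ and $2\pi iJ_1(\alpha)$. An isomorphism of realizations would carry the unit circle to a non-zero rational cycle $\gamma$ on $X$. We would then have $\Pi(X,\gamma)=\Qb J_0(\alpha)+\Qb J_1(\alpha)$, contrary to Theorem \ref{main}. \qed

\subsection{Final remarks}\label{final}
(1) The two systems play different parts in the proof. The factorial decay of $E$-functions makes $S$ of order $n\log n$. This separates the degrees in $z$ and in $x$, and it makes the subspace of Proposition \ref{small} negligible. The $q$-expansions give $S$ conditions whose logarithmic height is of order $L\log(S/L)$ rather than $S$. This is why $x_0$ need not be close to $0$.

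\smallskip
(2) Here is a heuristic account of where the method stops. Suppose a relation confines a point of a homogeneous space of dimension $k$ to a subvariety of codimension $j$. The ratio $S/L$ is then about $D^j$. Up to logarithms, the zero lemma requires $\delta<D^{j-k}$, while Siegel's lemma requires $\delta>D^{-j}$. Both can be met only if $2j>k$. In Theorem \ref{main} we have $(k,j)=(3,2)$. A transcendental wronskian would give $(4,2)$, and a M\"obius relation between $J_1(\alpha)/J_0(\alpha)$ and $\eta/\omega$ would give $(3,1)$. We cannot treat these cases, nor a single linear relation among the four numbers of Corollary \ref{bessel}.

\end{document}
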